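\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cE}{\mathcal{E}}
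\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[Existence of meromorphic Bernstein-Sato polynomials]{The optimal range of existence of Bernstein-Sato polynomials for meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every meromorphic function in $n\geq 2$ variables has a Bernstein-Sato polynomial of order $\alpha$ if and only if $\alpha$ is not a rational number in $(0,n+1)$. For a given function, we confine the exceptional orders to an optimal interval and compute them modulo the integers from a log resolution. The proof rests on a duality for functional equations, which also gives the optimal upper bound for the hyperplanes in the zero locus of a Bernstein-Sato ideal.
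\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The roots of the Bernstein-Sato polynomial of a holomorphic function are negative rational numbers by a theorem of Kashiwara \cite{Kas76}. Lichtin \cite{Lic89} bounded them from above in terms of a log resolution, and Saito \cite{Sai94} used Hodge modules to bound them from below in terms of the dimension. Analogues of this polynomial for a meromorphic function $f/g$ were defined by Takeuchi \cite{Tak23} and by \`Alvarez Montaner, Gonz\'alez Villa, Le\'on-Cardenal and N\'u\~nez-Betancourt \cite{AGLN}. The construction in \cite{AGLN} depends on a parameter $\alpha$, called the order. Our goal is to decide for which orders it can be carried out.

Throughout, $R$ denotes $\CC[x_1,\dots,x_n]$ or $\CC\{x_1,\dots,x_n\}$, with $n\geq 2$, and $D$ is its ring of $\CC$-linear differential operators. Other fields are covered by Remark \ref{Rem:fields}. For nonzero $f,g\in R$ and $\alpha\in\CC$, consider the functional equations
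\begin{align}
\delta(s)\, f\, \frac{f^s}{g^{s+\alpha}}&=b(s)\,\frac{f^s}{g^{s+\alpha}},\label{Eq:first}\\
\delta(s)\, \frac fg\, \frac{f^s}{g^{s+\alpha}}&=b(s)\,\frac{f^s}{g^{s+\alpha}}.\label{Eq:second}
\end{align}
We call such an equation \emph{solvable} if it holds for some $\delta(s)\in D[s]$ and some nonzero $b(s)\in\CC[s]$. The Bernstein-Sato polynomial $b^\alpha_{f/g}(s)$ exists precisely when \eqref{Eq:first} is solvable. Let $\cE_{f/g}$ be the set of $\alpha$ for which \eqref{Eq:first} is not solvable; we call its elements the \emph{exceptional orders}. Let $\cE'_{f/g}$ be the corresponding set for \eqref{Eq:second}.

The main theorem of \cite{AGLN} states that only finitely many $\alpha\in\RR_{\geq0}$ are exceptional, and that $0\notin\cE'_{f/g}$. It is proved by restricting the two-variable equation of Sabbah \cite{Sab87} and Gyoja \cite{Gyo93} to the line $s_1+s_2+\alpha=0$. That argument gives no upper bound for the exceptional orders, and it does not decide whether there are any. Later work on Bernstein-Sato ideals gives more information. Budur, van der Veer and Van Werde \cite{BVV} extended Lichtin's bound to these ideals and asked for a bound in the other direction. One was found recently by Guo and Xiang \cite{GX}. For polynomials it implies that exceptional orders satisfy $\alpha\leq 2n-1-2\lct(fg)$. We show that the correct bound grows like $n$ rather than $2n$, and we find it exactly.

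\begin{theoremx}[Theorem \ref{Thm:range}, Proposition \ref{Prop:diagonal}, Corollary \ref{Cor:universal}]\label{MainA}
Let $\alpha\in\CC$.
\begin{enumerate}
\item Equation \eqref{Eq:first} is solvable for all nonzero $f,g\in R$ if and only if $\alpha\notin\QQ\cap(0,n+1)$.
\item Equation \eqref{Eq:second} is solvable for all nonzero $f,g\in R$ if and only if $\alpha\notin\QQ\cap(0,n)$.
\end{enumerate}
More precisely, fix $f$ and $g$, and let $\gamma$ be the least number such that the Bernstein-Sato ideal of the pair vanishes on the line $s_1+s_2+\gamma=0$, with $\gamma=\infty$ if there is none. Then $\gamma$ is at least the log canonical threshold of the ideal $(f,g)$, and
\[
\cE_{f/g}\subseteq\QQ\cap[\gamma,\,n+1-\gamma],\qquad \cE'_{f/g}\subseteq\QQ\cap[\gamma,\,n-\gamma].
\]
For every $n$ there are coprime pairs, with $\gamma$ arbitrarily small, that attain all four endpoints.
\end{theoremx}

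We also compute the exceptional orders modulo $\ZZ$. They are governed by the dicritical components $E_i$, $i\in I_d$, of a log resolution $\pi$, along which $f$ and $g$ vanish to the same order $N_i$.

\begin{theoremx}[Theorem \ref{Thm:classes}, Corollary \ref{Cor:curves}]\label{MainB}
Let $f,g\in R$ be nonzero. The class $\alpha+\ZZ$ contains an exceptional order if and only if, for some point $x$,
\[
\sum_{i\in I_d,\ N_i\alpha\in\ZZ}\chi\bigl(E_i^\circ\cap\pi^{-1}(x)\bigr)\neq0 .
\]
In particular, for coprime plane curve germs, $b^\alpha_{f/g}(s)$ exists for every $\alpha$ if and only if no dicritical component of the minimal log resolution of $fg$ meets three or more other components.
\end{theoremx}

We do not give a formula for the set $\cE_{f/g}$ itself. For arbitrary pairs, no formula in terms of the numerical data of a resolution is possible (Remark \ref{Rem:limits}).

The upper bounds in Theorem \ref{MainA} come from a result on the Bernstein-Sato ideals $B_F^a$ of any tuple $F=(f_1,\dots,f_r)$. Here $\gamma_L$ is the analogue of $\gamma$ for the slope $L$; see Section \ref{Sec:prelim}.

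\begin{theoremx}[Theorem \ref{Thm:ideals}, Proposition \ref{Prop:optimal}]\label{MainC}
Let $L=(l_1,\dots,l_r)\in\NN^r\setminus\{0\}$. If $B_F^a$ vanishes on the hyperplane $L\cdot\bs+c=0$, then
\[
c\leq L\cdot a+(l_1+\dots+l_r)+(n-2)\max_j l_j-\gamma_L .
\]
The bound is attained for all $n,r\geq2$, all $L\in\ZZ_{>0}^r$ and all $a\neq0$.
\end{theoremx}

In this notation, the bound of Guo and Xiang is $c\leq L\cdot a+(n-1-\delta)\sum_j l_j$, where $\delta$ is the minimum of $n-1$ and the minimal exponent of $f_1\cdots f_r$. If a slope $L$ with at least two nonzero entries occurs, then $\delta=\lct(f_1\cdots f_r)$ and $\gamma_L\geq\delta\sum_jl_j$. For such slopes Theorem \ref{MainC} gains at least $(n-2)(\sum_jl_j-\max_jl_j)$.

Guo and Xiang reduce their bound to Saito's theorem for the product $f_1\cdots f_r$. Our proof uses neither that theorem nor Hodge theory. It follows the idea of Narv\'aez-Macarro \cite{Nar15}, developed by Maisonobe \cite{Mai16} and Bath \cite{Bat20}, of dualizing a Spencer resolution of $D[\bs]F^{\bs}$. Their resolutions require hypotheses such as freeness of the divisor. We use instead a complex that exists for every $F$ and is only required to be a resolution away from the divisor. Its last term is modeled on the Eagon-Northcott complex \cite{EN62}, and its truncation on the pole order filtration of Deligne and Dimca \cite{DD90}.

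\section{Log resolutions and Bernstein-Sato ideals}\label{Sec:prelim}

In this section we fix notation and state the results that we take from the literature. We write $\NN=\ZZ_{\geq0}$, $\one=(1,\dots,1)$, and $|p|$ for the sum of the entries of a vector $p$.

Let $F=(f_1,\dots,f_r)$ be a tuple of nonzero elements of $R$. Put $h=f_1\cdots f_r$, $\bs=(s_1,\dots,s_r)$ and $\cD=D[\bs]$. The ring $\cD$ acts by formal differentiation on $\cM=R_h[\bs]F^{\bs}$, where $F^{\bs}=f_1^{s_1}\cdots f_r^{s_r}$.

\begin{definition}
For $a\in\NN^r$, the Bernstein-Sato ideal of $F$ with shift $a$ is
\[
B_F^a=\{b\in\CC[\bs]\ ;\ b\,F^{\bs}\in\cD F^{\bs+a}\}.
\]
We denote its zero locus by $Z(B_F^a)$, and abbreviate $B_F=B_F^{\one}$. For $L\in\NN^r\setminus\{0\}$ we set
\[
\Gamma_L=\bigl\{c\in\CC\ ;\ \{L\cdot\bs+c=0\}\subseteq Z(B_F)\bigr\}.
\]
\end{definition}

Let $U$ be $\CC^n$ in the polynomial case, and a sufficiently small ball around the origin in the analytic case. Let $\pi:X\to U$ be a log resolution of $h$, which we take to be projective and an isomorphism over $\{h\neq0\}$. Let $\{E_i\}_{i\in I}$ be the components of $\pi^{-1}\{h=0\}$, and put $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. We denote by $N_{f_j,i}$ and $k_i$ the orders along $E_i$ of $f_j\circ\pi$ and of the Jacobian of $\pi$.

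\begin{theorem}[{\cite{Sab87}, \cite[Theorem 1.2]{BVV}}]\label{Thm:BVV}
The ideal $B_F^a$ is nonzero. Every hypersurface contained in $Z(B_F^a)$ is a union of hyperplanes
\[
N_{f_1,i}s_1+\dots+N_{f_r,i}s_r+k_i+1+\ell=0,\qquad i\in I,\ \ell\in\NN .
\]
\end{theorem}

Thus $\Gamma_L$ is a finite set of positive rational numbers. We put $\gamma_L=\min\Gamma_L$, with $\min\emptyset=\infty$.

The next statement is used only in Section \ref{Sec:classes}. It combines the main theorem of \cite{BVWZ} with \cite[Theorem 1.3]{BLSW} and Sabbah's version of A'Campo's formula \cite{Sab90}.

\begin{theorem}\label{Thm:zeta}
Suppose that no $f_j$ is a unit. The image of $Z(B_F)$ under $\Exp(\bs)=(e^{2\pi\sqrt{-1}s_j})_j$ is the union, over $x\in U$, of the zero and polar divisors in $(\CC^*)^r$ of
\[
\zeta_x(t)=\prod_{i\in I}\bigl(t_1^{N_{f_1,i}}\cdots t_r^{N_{f_r,i}}-1\bigr)^{-\chi(E_i^\circ\cap\pi^{-1}(x))}.
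\]
\end{theorem}

\begin{remark}\label{Rem:shift}
For $m\in\ZZ^r$, the substitution $\bs\mapsto\bs+m$ is a semilinear automorphism of $\cM$. Hence the polynomials $q$ with $qF^{\bs+m}\in\cD F^{\bs+m+\one}$ are exactly the $b(\bs+m)$ with $b\in B_F$. One of them is not divisible by $L\cdot\bs+c$ if and only if $c-L\cdot m\notin\Gamma_L$.
\end{remark}

\section{Duality for functional equations}\label{Sec:duality}

In this section we show how an equation that lowers a high power of $h$ produces one that reaches a high power of $h^{-1}$. We then deduce Theorem \ref{MainC}.

\subsection{Models and their duals}
The ring $\cD$ is Noetherian, and its localization $\cD_h$ is flat over it on both sides. We view right modules as left modules through the adjoint $Q\mapsto Q^*$, which fixes $R_h[\bs]$ and sends $\partial_i$ to $-\partial_i$. The operators
\[
\nabla_i=\partial_i-\sum_j s_j\frac{\partial_i(f_j)}{f_j}\in\cD_h
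\]
commute and annihilate $F^{\bs}$. Let $C$ be the Koszul complex of right multiplication by $\nabla_1,\dots,\nabla_n$ on $\cD_h$. It is the image of the Spencer resolution of $R_h[\bs]$ under the automorphism $\partial_i\mapsto\nabla_i$, so it is a free resolution of $\cM$, with $1\mapsto F^{\bs}$. Therefore
\begin{equation}\label{Eq:ext}
\Ext^n_{\cD_h}(\cM,\cD_h)=\cD_h\Big/\sum_i\nabla_i\cD_h\cong R_h[\bs]F^{-\bs},
\end{equation}
where the cocycle $C_n=\cD_h\to\cD_h$, $1\mapsto Q$, corresponds to $Q^*F^{-\bs}$.

\begin{definition}
A \emph{model} is a bounded complex $P$ of finitely generated left $\cD$-modules, together with a morphism $\varepsilon:P\to\cM$ such that $P_h\to\cM$ is a quasi-isomorphism. Its \emph{dual} $P^\vee$ is the image of the localization map
\[
\Ext^n_{\cD}(P,\cD)\longrightarrow\Ext^n_{\cD}(P,\cD)\otimes_{\cD}\cD_h=\Ext^n_{\cD_h}(P_h,\cD_h)\cong R_h[\bs]F^{-\bs},
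\]
where the last isomorphism is given by $\varepsilon$ and \eqref{Eq:ext}.
\end{definition}

For example, each submodule $\cD F^{\bs+k\one}\subseteq\cM$ is a model.

\begin{lemma}\label{Lem:models}\
\begin{enumerate}
\item Let $(P,\varepsilon)$ and $(P',\varepsilon')$ be models and let $q\in\CC[\bs]$. If $q\varepsilon$ factors through $\varepsilon'$, then $qP'^\vee\subseteq P^\vee$.
\item There is an integer $m_0$ such that $h^{m_0-k}F^{-\bs}\in(\cD F^{\bs+k\one})^\vee$ for every $k\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the functoriality of $\Ext$, since $q$ is central.

For (2), choose $m_0$ such that the class of the cocycle $1\mapsto h^{m_0}$ of $C$ comes from $\Ext^n_{\cD}(\cD F^{\bs},\cD)$. This is possible because \eqref{Eq:ext} is the localization of that module. The substitution $\bs\mapsto\bs+k\one$ turns $C$ into the Koszul complex $C'$ of the operators $h^k\nabla_ih^{-k}$, with augmentation $1\mapsto F^{\bs+k\one}$. So the class of the cocycle $1\mapsto h^{m_0}$ of $C'$ comes from $\Ext^n_{\cD}(\cD F^{\bs+k\one},\cD)$. Right multiplication by $h^{-k}$ is an isomorphism $C\to C'$ of resolutions of $\cM$, and it pulls this cocycle back to $1\mapsto h^{m_0-k}$.
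\end{proof}

\subsection{A model with cyclic dual}
For $p\in\NN^r$ we write $[\bs]_p=\prod_js_j(s_j-1)\cdots(s_j-p_j+1)$.

\begin{proposition}\label{Prop:model}
There is a model $P=[P_n\to\dots\to P_0]$ such that
\[
\varepsilon(P_0)=\sum_{|p|\leq n-2}\cD\,[\bs]_pF^{\bs-p}\qquad\text{and}\qquad P^\vee=\cD F^{-\bs-\one}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a Koszul complex.}
On the free left $\cD$-module with basis the monomials $y^p$ in $y_1,\dots,y_r$, define $\cD$-linear endomorphisms $\rho_1,\dots,\rho_n,\theta_1,\dots,\theta_r$, and a $\cD$-linear map $\varepsilon$ to $\cM$, by
\[
\rho_i(y^p)=\partial_i\,y^p-\sum_j\partial_i(f_j)\,y_jy^p,\qquad
\theta_j(y^p)=f_j\,y_jy^p-(s_j-p_j)\,y^p,
\]
and $\varepsilon(y^p)=[\bs]_pF^{\bs-p}$. Then $\varepsilon\rho_i=\varepsilon\theta_j=0$. These endomorphisms commute. For two $\theta$'s this is clear, and for two $\rho$'s it is the symmetry of second derivatives. In $(\theta_j\rho_i-\rho_i\theta_j)(y^p)$, the term $[\partial_i,f_j]\,y_jy^p$ cancels the term $-\partial_i(f_j)\,y_jy^p$ produced by raising $p_j$.

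Let $V$ be the free $R$-module with basis $v_1,\dots,v_n,w_1,\dots,w_r$, and let $\iota_{v_i},\iota_{w_j}$ be the contractions with the dual basis. The Koszul complex of our endomorphisms is
\[
K=\cD\otimes_R\Bigl(R[y]\otimes_R\textstyle\bigwedge^\bullet V\Bigr),\qquad d=\sum_i\rho_i\iota_{v_i}+\sum_j\theta_j\iota_{w_j}.
\]
We give weight $|p|+i$ to $\cD\otimes y^p\bigwedge^iV$, and write $K^{\leq m}$ for the part of weight at most $m$. The differential $d$ is the sum of a map that lowers the weight by one and of the weight-preserving map $1\otimes\kappa$. Here $\kappa$ is the $R[y]$-linear Koszul differential with
\[
\kappa(v_i)=-\sum_j\partial_i(f_j)\,y_j,\qquad\kappa(w_j)=f_jy_j .
\]

\emph{Step 2: the subcomplex $P$.}
Put
\[
\tilde v_i=v_i+\sum_j\frac{\partial_i(f_j)}{f_j}w_j\in V_h,\qquad\Delta=h\,\tilde v_1\wedge\dots\wedge\tilde v_n .
\]
Each $w_j$ occurs at most once in each term of the wedge product, so $\Delta\in\bigwedge^nV$. Since $\kappa(\tilde v_i)=0$, we have $\kappa(\Delta)=0$, and thus $d(1\otimes\Delta)\in K^{\leq n-1}$. Let $J=\kappa(R[y]_{n-2}\otimes V)\subseteq R[y]_{n-1}$, where subscripts denote the degree in $y$. We obtain a subcomplex of $K$ by setting
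\[
P_n=\cD\otimes R\Delta,\qquad P_i=K_i^{\leq n-1}\ \ (0<i<n),\qquad P_0=K_0^{\leq n-2}\oplus(\cD\otimes_RJ).
\]
As $P_0=K_0^{\leq n-2}+d(P_1)$ and $\varepsilon d=0$, the image $\varepsilon(P_0)$ is as stated.

\emph{Step 3: $P$ is a model.}
For $\omega\in\bigwedge^\bullet V_h$, moving the coefficients of $\omega$ past $\partial_i$ gives
\[
d(1\otimes\omega)=1\otimes\kappa(\omega)+\sum_i\partial_i\otimes\iota_{v_i}\omega-\sum_js_j\otimes\iota_{w_j}\omega-1\otimes\sum_i\iota_{v_i}\partial_i(\omega),
\]
where $\partial_i(\omega)$ is computed coefficientwise. Suppose that $\omega$ is a wedge product of some of the $\tilde v_i$. Then $\kappa(\omega)=0$, and
\[
\iota_{w_j}\omega=\sum_i\frac{\partial_i(f_j)}{f_j}\iota_{v_i}\omega,\qquad\partial_i(\omega)=\sum_k\partial_i(\tilde v_k)\wedge\iota_{v_k}\omega .
\]
The element $\partial_i(\tilde v_k)$ is a combination of the $w_j$ and is symmetric in $i,k$, whereas $\iota_{v_i}\iota_{v_k}$ is antisymmetric. Hence $\sum_i\iota_{v_i}\partial_i(\omega)=0$, and $d(1\otimes\omega)=\sum_i\nabla_i\otimes\iota_{v_i}\omega$. These wedge products therefore span a copy of $C$ inside $P_h$, compatibly with the augmentations.

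We claim that $C\subseteq P_h$ is a quasi-isomorphism. Since $J_h=R_h[y]_{n-1}$, we have $P_h=K_h^{\leq n-1}\oplus C_n$ as modules. Filter both complexes by weight. In weight $n$ their graded pieces agree. In the basis $\tilde v_i,w_j$, the complex $(R_h[y]\otimes\bigwedge^\bullet V_h,\kappa)$ is the tensor product of the exterior algebra on the $\tilde v_i$, with zero differential, and the Koszul complex of $f_1y_1,\dots,f_ry_r$. The latter is exact in positive weights, because the $f_j$ are units in $R_h$. So the inclusion is also a quasi-isomorphism on each graded piece of weight less than $n$. This proves the claim.

\emph{Step 4: the dual of $P$.}
The modules $P_1,\dots,P_n$ are free. The ring $R$ has global dimension $n$ and $J$ is a submodule of a free $R$-module, so $J$ has projective dimension at most $n-1$. Since $\cD$ is free over $R$, the same bound holds for $P_0$ over $\cD$. Thus
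\[
\Ext^{n-i}_{\cD}(P_i,\cD)=0\qquad\text{for }0\leq i\leq n-1 .
\]
Consequently $\Ext^n_{\cD}(-,\cD)$ vanishes on the subcomplex $[P_{n-1}\to\dots\to P_0]$, and the map $\Hom_{\cD}(P_n,\cD)\to\Ext^n_{\cD}(P,\cD)$ is surjective. Its source is generated by $1\otimes\Delta\mapsto1$. On $C_n$ this is the cocycle $1\mapsto h^{-1}$, which corresponds to $F^{-\bs-\one}$ under \eqref{Eq:ext}.
\end{proof}

\begin{theorem}\label{Thm:duality}
There is an integer $m_1$, depending only on $F$, with the following property. If $k\in\NN$ and $q\in\CC[\bs]$ satisfy
\[
q(\bs)\,[\bs]_pF^{\bs-p}\in\cD F^{\bs+k\one}\quad\text{for all }p\in\NN^r\text{ with }|p|\leq n-2,
\]
then $q(-\bs-\one)\,h^{m_1-k}F^{\bs}\in\cD F^{\bs}$.
\end{theorem}

\begin{proof}
Let $(P,\varepsilon)$ be the model of Proposition \ref{Prop:model}. By hypothesis, $q\varepsilon$ factors through $\cD F^{\bs+k\one}$. Lemma \ref{Lem:models} gives $q(\bs)h^{m_0-k}F^{-\bs}\in\cD F^{-\bs-\one}$. Now substitute $-\bs-\one$ for $\bs$, and take $m_1=m_0+1$.
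\end{proof}

\subsection{The upper bound for Bernstein-Sato ideals}

\begin{theorem}\label{Thm:ideals}
Let $a\in\NN^r$ and $L=(l_1,\dots,l_r)\in\NN^r\setminus\{0\}$. If $Z(B_F^a)$ contains the hyperplane $L\cdot\bs+c=0$, then
\[
c\leq L\cdot a+|L|+(n-2)\max_jl_j-\gamma_L .
\]
\end{theorem}

\begin{proof}
The number $c$ is rational by Theorem \ref{Thm:BVV}. Suppose that the inequality fails, and put $c'=|L|+L\cdot a-c$. For $|p|\leq n-2$ and $i\in\NN$ we have
\[
c'-L\cdot(i\one-p)\leq c'+(n-2)\max_jl_j<\gamma_L .
\]
By Remark \ref{Rem:shift}, there is a polynomial $q_{p,i}$, not divisible by $L\cdot\bs+c'$, such that
\[
q_{p,i}F^{\bs-p+i\one}\in\cD F^{\bs-p+(i+1)\one}.
\]
Fix $k\in\NN$ with $k-m_1\geq\max_ja_j$. Let $q$ be the product of the $q_{p,i}$ over $|p|\leq n-2$ and $0\leq i<k+n$. Then $qF^{\bs-p}\in\cD F^{\bs+k\one}$ for all these $p$. Theorem \ref{Thm:duality} gives $q(-\bs-\one)F^{\bs-a}\in\cD F^{\bs}$, that is, $q(-\bs-a-\one)\in B_F^a$. Since
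\[
L\cdot(-\bs-a-\one)+c'=-(L\cdot\bs+c),
\]
this element of $B_F^a$ is not divisible by $L\cdot\bs+c$, a contradiction.
\end{proof}

We now show that the bound cannot be improved. The hypotheses below hold for general positive definite forms of the given degrees.

\begin{proposition}\label{Prop:optimal}
Let $r\geq2$, $L\in\ZZ^r_{>0}$, and let $d>0$ be even. Let $f_j$ be a real form of degree $dl_j$ that is positive on $\RR^n\setminus\{0\}$. Assume that the divisors $H_j=\{f_j=0\}\subseteq\PP^{n-1}$ are smooth and meet transversally. Then $\gamma_L=n/d$, and the bound in Theorem \ref{Thm:ideals} is attained for every $a\in\NN^r\setminus\{0\}$.
\end{proposition}

\begin{proof}
Assume that $l_1=\max_jl_j$, and put $c_0=|L|+(n-2)l_1-n/d$. We prove below that
\begin{equation}\label{Eq:claim}
DF^{-\beta}\neq R_hF^{-\beta}\qquad\text{for all }\beta\in(\RR\setminus\ZZ)^r\text{ with }L\cdot\beta=c_0 .
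\end{equation}

Let us first see why this suffices. The blow-up of the origin is a log resolution, so $\gamma_L\geq n/d$ by Theorem \ref{Thm:BVV}. Take $\beta$ as in \eqref{Eq:claim} outside a suitable countable union of proper algebraic subsets. Since $L\cdot a>0$, Theorem \ref{Thm:ideals} shows that $-\beta-a-k\one\notin Z(B_F^{k\one})$ for all $k\geq1$. Hence $F^{-\beta-a}$ generates $R_hF^{-\beta}$. By \eqref{Eq:claim} it does not lie in $DF^{-\beta}$, so $-\beta-a\in Z(B_F^a)$. Thus $Z(B^a_F)$ contains the hyperplane $L\cdot\bs+L\cdot a+c_0=0$. Theorem \ref{Thm:ideals} now forces $\gamma_L=n/d$, and its bound is attained.

To prove \eqref{Eq:claim}, let $W=\PP^{n-1}\setminus\bigcup_jH_j$. Let $\cV=\mathcal O(-dc_0)F^\beta$ be the holomorphic line bundle on $\PP^{n-1}$ whose sections are the expressions $\phi F^\beta$ of degree zero. Formal differentiation is a flat connection on $\cV|_W$; let $\cL$ be its local system. Consider the de Rham subcomplex
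\[
\cC^0=\cV,\qquad\cC^i=\sum_{|p|\leq i-1}\Omega^i\otimes\cV\Bigl(\sum_j(1+p_j)H_j\Bigr)\quad(i\geq1).
\]

This complex is exact at each point outside $W$. Indeed, after renumbering, choose local coordinates $z$ in which the divisor is $z_1\cdots z_k=0$ and $\cV$ is generated by $z^\beta=z_1^{\beta_1}\cdots z_k^{\beta_k}$. Take a monomial form $z^{\beta-q}\,dz_S/z_S$ with no poles along the other coordinate hyperplanes, and put $T=\{i\leq k\ ;\ q_i\geq1\}$. If $T=\emptyset$, the form lies in $\cC^\bullet$. Otherwise it does so exactly when $|S\setminus T|>\sum_{i\in T}(q_i-1)$. For each $q$ choose $i\in T$, or $i=1$ if $T=\emptyset$. Contraction with $(\beta_i-q_i)^{-1}z_i\partial_{z_i}$ then preserves $\cC^\bullet$, and it is a contracting homotopy in multidegree $q$. The numbers $(\beta_i-q_i)^{-1}$ are bounded, so convergence is preserved. It follows that $\mathbb H^{n-1}(\PP^{n-1},\cC^\bullet)=H_c^{n-1}(W,\cL)$.

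Let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_n$ with the Euler field. The form $\eta=F^\beta h^{-1}f_1^{2-n}\Omega$ has degree zero and is a global section of $\cC^{n-1}$. It defines a class $\xi\in H_c^{n-1}(W,\cL)$ whose image in $H^{n-1}(\PP^{n-1},\cC^0)$ is zero. Moreover $\xi\neq0$, because the positive branch of $\eta$ has nonzero integral over the real unit sphere.

For $\psi\in R_hF^{-\beta}$, let $\psi_0$ be its homogeneous component of degree $-n$. Let $\lambda(\psi)$ be the Poincar\'e pairing of $\xi$ with $[\psi_0\Omega]\in H^{n-1}(W,\cL^{-1})$. Since $W$ is affine, every class has this form by the comparison theorem \cite[II.6.2]{Del70}, so $\lambda\neq0$. If $\psi=\partial_i\psi'$, then $\psi_0\Omega$ is exact by Cartan's formula, so $\lambda(\psi)=0$. If $\psi\in RF^{-\beta}$, then $\psi_0\Omega$ is a global section of $\Omega^{n-1}\otimes\cV^{-1}$. In that case $\lambda(\psi)$ is its Serre pairing with the image of $\xi$ in $H^{n-1}(\PP^{n-1},\cV)$, which is zero. Hence $\lambda$ vanishes on $DF^{-\beta}$, and \eqref{Eq:claim} follows.
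\end{proof}

\section{Exceptional orders: the optimal range}\label{Sec:range}

In this section we prove Theorem \ref{MainA}. From now on $F=(f,g)$, $\Gamma=\Gamma_{(1,1)}$ and $\gamma=\gamma_{(1,1)}$. Following \cite{AGLN}, we put $I_d=\{i\in I\ ;\ N_{f,i}=N_{g,i}\}$ and call the corresponding components dicritical. For $i\in I_d$ we write $N_i$ for the common order. Any log resolution of $fg$ may be used, whether or not it resolves the indeterminacy of $f/g$.

We write $u_\alpha$ for the symbol $f^s/g^{s+\alpha}$. Equations \eqref{Eq:first} and \eqref{Eq:second} take place in $\cM^\alpha_{f/g}[s]=R_{fg}[s]u_\alpha$, the specialization of $\cM$ at $\bs=(s,-s-\alpha)$. We identify $u_{\alpha+1}$ with $g^{-1}u_\alpha$.

\begin{lemma}\label{Lem:compare}
If $\alpha\in\cE'_{f/g}$, then both $\alpha$ and $\alpha+1$ belong to $\cE_{f/g}$.
\end{lemma}

\begin{proof}
If $\delta(s)fu_\alpha=b(s)u_\alpha$, then the operator $\delta(s)g$ solves \eqref{Eq:second}. If $\delta(s)fu_{\alpha+1}=b(s)u_{\alpha+1}$, then $g\delta(s)$ does.
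\end{proof}

\begin{theorem}\label{Thm:range}
For all nonzero $f,g\in R$ we have
\[
\cE_{f/g}\subseteq\Gamma\cap[\gamma,n+1-\gamma],\qquad\cE'_{f/g}\subseteq\Gamma\cap[\gamma,n-\gamma],
\]
and
\[
\Gamma\subseteq\Bigl\{\frac{k_i+1+\ell}{N_i}\ ;\ i\in I_d,\ \ell\in\NN\Bigr\}.
\]
In particular, $\gamma$ is at least the log canonical threshold of the ideal $(f,g)$.
\end{theorem}

\begin{proof}
An element of $B_F^{(1,0)}$ that does not vanish on the line $s_1+s_2+\alpha=0$ specializes to a solution of \eqref{Eq:first}. So for $\alpha\in\cE_{f/g}$ this line lies in $Z(B_F^{(1,0)})\subseteq Z(B_F)$. Hence $\alpha\in\Gamma$, and Theorem \ref{Thm:ideals} gives $\alpha\leq1+2+(n-2)-\gamma$. The statement on $\cE'_{f/g}$ follows from Lemma \ref{Lem:compare}, and the one on $\Gamma$ from Theorem \ref{Thm:BVV}. Finally, for $i\in I_d$ the ideal $(f,g)$ has order $N_i$ along $E_i$, so its log canonical threshold is at most $(k_i+1)/N_i$.
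\end{proof}

For the following functions, every order allowed by Theorem \ref{Thm:range} does occur.

\begin{proposition}\label{Prop:diagonal}
Let $d\geq3$, $f=x_1^d+2x_2^d+\dots+nx_n^d$ and $g=x_1^d+\dots+x_n^d$. Then $\gamma=n/d$, and
\[
\cE_{f/g}=\tfrac1d\ZZ\cap\bigl[\tfrac nd,\,n+1-\tfrac nd\bigr],\qquad\cE'_{f/g}=\tfrac1d\ZZ\cap\bigl[\tfrac nd,\,n-\tfrac nd\bigr].
\]
\end{proposition}

\begin{proof}
The projective hypersurfaces defined by $f$ and $g$ are smooth and transversal. So the blow-up of the origin is a log resolution of $fg$, and its only dicritical component has $N_i=d$ and $k_i+1=n$. Theorem \ref{Thm:range} gives $\gamma\geq n/d$ and both inclusions from left to right. Since $d\geq3$, the first set on the right is the union of the second one and its translate by $1$. By Lemma \ref{Lem:compare}, it remains to show that $\alpha=|\nu|/d$ lies in $\cE'_{f/g}$ for each $\nu\in\{1,\dots,d-1\}^n$.

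Fix $\sigma\in\RR$ and put $u=f^\sigma g^{-\sigma-\alpha}$. Given $\psi=\phi\,(fg)^{-k}u$ with $\phi\in R$, let $\psi_0$ be the sum of the terms $\phi_mx^m(fg)^{-k}u$ of its expansion that have degree $-n$ and satisfy $m+\one\equiv\nu\pmod d$. This does not depend on the choice of $k$. Let $\Sigma$ be the part of the unit sphere in $\RR^n_{\geq0}$, and set $\lambda(\psi)=\int_\Sigma\psi_0$.

We claim that $\lambda(\partial_i\psi)=0$. We have $(\partial_i\psi)_0=\partial_i\psi'$, where $\psi'$ is homogeneous of degree $1-n$ and only involves exponents with $m_i\equiv\nu_i\not\equiv0\pmod d$. In particular $\psi'$ vanishes on $x_i=0$. The integral of $\partial_i\psi'$ over $\{x\in\RR^n_{\geq0}\ ;\ 1\leq\|x\|\leq2\}$ equals $\lambda(\partial_i\psi)\log2$. It is zero by the divergence theorem, since the two spherical boundary terms cancel by homogeneity. This proves the claim. Consequently $\lambda(\phi\,Q\psi)=\lambda(Q^*(\phi)\,\psi)$ for all $\phi\in R$ and $Q\in D$.

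Now suppose that \eqref{Eq:second} holds with $b\neq0$. Specialize it at $s=\sigma$, multiply by $x^{\nu-\one}$ and apply $\lambda$. The only $m\in\NN^n$ with $m+\one\equiv\nu$ and $|m|+n=d\alpha$ is $\nu-\one$. Therefore
\[
c(\sigma)\,\Phi(\sigma+1)=b(\sigma)\,\Phi(\sigma),\qquad\Phi(\sigma)=\int_\Sigma\Bigl(\frac fg\Bigr)^\sigma\frac{x^{\nu-\one}}{g^\alpha}>0,
\]
where the polynomial $c(s)$ is the coefficient of $x^{\nu-\one}$ in $\delta(s)^*(x^{\nu-\one})$. So $\Phi(\sigma+1)/\Phi(\sigma)$ is a rational function of $\sigma$.

On the other hand, this quotient is the average of $f/g$ for a measure on $\Sigma$ that concentrates at the maximum of $f/g$ as $\sigma\to+\infty$, and at its minimum as $\sigma\to-\infty$. Its two limits are thus $n$ and $1$. A rational function cannot have different finite limits at $+\infty$ and $-\infty$, so we have a contradiction.
\end{proof}

\begin{corollary}\label{Cor:universal}
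As $f$ and $g$ range over the nonzero elements of $R$, the union of the sets $\cE_{f/g}$ is $\QQ\cap(0,n+1)$, and the union of the sets $\cE'_{f/g}$ is $\QQ\cap(0,n)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{Thm:range} with Proposition \ref{Prop:diagonal}, taking for $d$ a large multiple of the denominator of a given rational number.
\end{proof}

\begin{remark}
Takeuchi's equation of order $\alpha\in\NN$ allows a sum of terms $\delta_j(s)(f/g)^ju_\alpha$, $j\geq1$, on its left-hand side, and it is always solvable \cite[Theorem 1.1]{Tak23}. By Corollary \ref{Cor:universal}, the term $j=1$ alone gives a solvable equation for all $f$ and $g$ exactly when $\alpha=0$ or $\alpha\geq n$.
\end{remark}

\begin{remark}\label{Rem:fields}
Corollary \ref{Cor:universal} also holds for $\KK[x_1,\dots,x_n]$ and $\alpha\in\KK$, where $\KK$ is any field of characteristic zero. Both equations are linear in the coefficients of $\delta(s)$ and $b(s)$, so field extensions do not affect their solvability. The subfield generated by $\alpha$ and the coefficients of $f$ and $g$ embeds in $\CC$, and the examples of Proposition \ref{Prop:diagonal} are defined over $\QQ$.
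\end{remark}

\section{Exceptional orders: classes modulo the integers}\label{Sec:classes}

In this section we prove Theorem \ref{MainB}. We work at the generic point of a line in the parameter space, as in \cite{BVWZ,Wu22}. Put $D(s)=D\otimes_\CC\CC(s)$ and $\cM^\alpha_{f/g}(s)=\cM^\alpha_{f/g}[s]\otimes_{\CC[s]}\CC(s)$. This module only depends on $\alpha+\ZZ$, and $\alpha$ is exceptional if and only if $u_\alpha\notin D(s)fu_\alpha$.

\begin{theorem}\label{Thm:classes}
For nonzero $f,g\in R$ and $\alpha\in\CC$, the following are equivalent:
\begin{enumerate}
\item $\cE_{f/g}$ meets $\alpha+\ZZ$;
\item $\Gamma$ meets $\alpha+\ZZ$;
\item $\sum_{i\in I_d,\,N_i\alpha\in\ZZ}\chi(E_i^\circ\cap\pi^{-1}(x))\neq0$ for some $x\in U$.
\end{enumerate}
When they hold, the largest exceptional order in $\alpha+\ZZ$ is the smallest $\alpha'\in\alpha+\ZZ$ such that $u_{\alpha'}$ generates $\cM^\alpha_{f/g}(s)$ over $D(s)$.
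\end{theorem}

\begin{proof}
Theorem \ref{Thm:range} shows that (1) implies (2).

Assume (2). Let $\tau=s_1+s_2+\alpha$ and $A=\CC[\bs]_{(\tau)}$. Put $\cM_A=\cM\otimes_{\CC[\bs]}A$, so that $\cM_A/\tau\cM_A=\cM^\alpha_{f/g}(s)$. For $m\in\ZZ^2$, let $\cN_m\subseteq\cM_A$ be the $(D\otimes_\CC A)$-submodule generated by $F^{\bs+m}$. By Remark \ref{Rem:shift},
\[
\cN_m=\cN_{m+\one}\iff\alpha-|m|\notin\Gamma .
\]
As $\Gamma$ is finite, $\cN_m=\cM_A$ for $|m|\ll0$. By (2), this equality fails for some $m$. The substitution $\bs\mapsto\bs+(1,-1)$ preserves $A$ and takes $\cN_m$ to $\cN_{m+(1,-1)}$. Hence there is an integer $j$ such that $\cN_m=\cM_A$ if and only if $|m|\leq j$.

For $k\gg0$ we have $\cM_A/\cN_m=\cN_{m-k\one}/\cN_m$. This module is killed by a nonzero polynomial, and thus by a power of $\tau$. So $\cN_m+\tau\cM_A=\cM_A$ implies $\cN_m=\cM_A$. It follows that $f^{m_1}g^{m_2}u_\alpha$, the image of $F^{\bs+m}$, generates $\cM^\alpha_{f/g}(s)$ if and only if $|m|\leq j$. Put $\alpha'=\alpha-j$. Then $u_{\alpha'}$ is a generator, while $u_{\alpha'-1}$ and $fu_{\alpha'}$ are not, so $\alpha'$ is exceptional. For $k\geq1$ the element $fu_{\alpha'+k}$ is a generator, so $\alpha'+k$ is not exceptional. This proves (1) and the last assertion.

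It remains to compare (2) and (3). Both fail if $f$ or $g$ is a unit, since then $I_d=\emptyset$. Otherwise Theorem \ref{Thm:zeta} applies. The curve $t_1t_2=e^{-2\pi\sqrt{-1}\alpha}$ lies in $\Exp(Z(B_F))$ if and only if the line $\tau=0$ is covered by the $\ZZ^2$-translates of $Z(B_F)$. There are countably many translates, so this happens exactly when one of them contains the line, which is condition (2). The binomial $t_1^{N_{f,i}}t_2^{N_{g,i}}-1$ vanishes on the curve if and only if $i\in I_d$ and $N_i\alpha\in\ZZ$, and then it does so to order one. Thus the sum in (3) is minus the order of $\zeta_x$ along the curve, and the equivalence follows.
\end{proof}

\begin{corollary}\label{Cor:curves}
Let $f,g\in\CC\{x_1,x_2\}$ be coprime nonunits, and let $\pi$ be the minimal log resolution of $fg$. Then $b^\alpha_{f/g}(s)$ exists for every $\alpha$ if and only if every dicritical component has valence at most two in the dual graph.
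\end{corollary}

\begin{proof}
Since $f$ and $g$ are coprime, every dicritical component is an exceptional curve. So only $x=0$ matters in Theorem \ref{Thm:classes}, and $\chi(E_i^\circ)$ is two minus the valence of $E_i$.

Suppose that a dicritical component $E_1$ has valence one. It starts a chain $E_1,\dots,E_t$, in which $E_2,\dots,E_{t-1}$ are exceptional curves of valence two, and $E_t$ is a strict transform or has valence at least three. By minimality, $E_j^2\leq-2$ for $j<t$. The orders of $f$ and the orders of $g$ along the chain both satisfy $N_{j+1}=-E_j^2N_j-N_{j-1}$, with $N_0=0$. So they coincide and increase strictly. Hence $E_t$ is dicritical, its valence is at least three, and $N_t>N_1$.

If no dicritical component has valence at least three, then all of them have valence two, and the sums in Theorem \ref{Thm:classes}(3) vanish. Otherwise, let $N$ be the largest $N_i$ among those of valence at least three. For $\alpha=1/N$ no component of valence one contributes to the sum, which is therefore negative.
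\end{proof}

\begin{remark}\label{Rem:limits}
The case $f=g=\varphi$ shows the limits of a general description of $\cE_{f/g}$. Here $\alpha$ is exceptional if and only if $D\varphi^{-\alpha}\neq D\varphi^{1-\alpha}$, and $B_F^{(1,0)}$ is generated by $b_\varphi(s_1+s_2)$. Saito \cite{Sai21} constructed a root $-\alpha$ of some $b_\varphi$ for which these two modules agree. So a line $s_1+s_2+\alpha=0$ in $Z(B_F^{(1,0)})$ need not give an exceptional order.

He also proved that every root gives different modules when $\varphi$ has an isolated singularity with semisimple monodromy. It is classical that $-8/5$ is a root for the germ $x_1^5+x_2^5$ and not for $x_1^5+x_2^5+x_1^3x_2^3$. Thus $8/5$ is exceptional for the first germ and not for the second, although their resolutions have the same numerical data.
\end{remark}

\begin{thebibliography}{BVWZ21}

\bibitem[AGLN21]{AGLN} J.~\`Alvarez Montaner, M.~Gonz\'alez Villa, E.~Le\'on-Cardenal and L.~N\'u\~nez-Betancourt, \emph{Bernstein-Sato polynomial and related invariants for meromorphic functions}, arXiv:2112.08492.

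\bibitem[Bat19]{Bat20} D.~Bath, \emph{Combinatorially determined zeroes of Bernstein-Sato ideals for tame and free arrangements}, arXiv:1909.00547.

\bibitem[BLSW17]{BLSW} N.~Budur, Y.~Liu, L.~Saumell and B.~Wang, \emph{Cohomology support loci of local systems}, Michigan Math. J. \textbf{66} (2017); arXiv:1511.08013.

\bibitem[BVV21]{BVV} N.~Budur, R.~van der Veer and A.~Van Werde, \emph{Estimates for zero loci of Bernstein-Sato ideals}, arXiv:2111.03334.

\bibitem[BVWZ21]{BVWZ} N.~Budur, R.~van der Veer, L.~Wu and P.~Zhou, \emph{Zero loci of Bernstein-Sato ideals}, Invent. Math. \textbf{225} (2021), 45--72.

\bibitem[Del70]{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[DD90]{DD90} P.~Deligne and A.~Dimca, \emph{Filtrations de Hodge et par l'ordre du p\^ole pour les hypersurfaces singuli\`eres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990), 645--656.

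\bibitem[EN62]{EN62} J.~A.~Eagon and D.~G.~Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[GX26]{GX} W.~Guo and F.~Xiang, \emph{Bounds for codimension-one components of zero loci of Bernstein-Sato ideals}, arXiv:2609.19869.

\bibitem[Gyo93]{Gyo93} A.~Gyoja, \emph{Bernstein-Sato's polynomial for several analytic functions}, J. Math. Kyoto Univ. \textbf{33} (1993), 399--411.

\bibitem[Kas76]{Kas76} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[Lic89]{Lic89} B.~Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $b$-function}, Ark. Mat. \textbf{27} (1989), 283--304.

\bibitem[Mai16]{Mai16} Ph.~Maisonobe, \emph{L'id\'eal de Bernstein d'un arrangement libre d'hyperplans lin\'eaires}, arXiv:1610.03356.

\bibitem[Nar15]{Nar15} L.~Narv\'aez-Macarro, \emph{A duality approach to the symmetry of Bernstein-Sato polynomials of free divisors}, Adv. Math. \textbf{281} (2015), 1242--1273.

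\bibitem[Sab87]{Sab87} C.~Sabbah, \emph{Proximit\'e \'evanescente. II}, Compositio Math. \textbf{64} (1987), 213--241.

\bibitem[Sab90]{Sab90} C.~Sabbah, \emph{Modules d'Alexander et $\mathcal D$-modules}, Duke Math. J. \textbf{60} (1990), 729--814.

\bibitem[Sai94]{Sai94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Sai15]{Sai21} M.~Saito, \emph{$D$-modules generated by rational powers of holomorphic functions}, arXiv:1507.01877.

\bibitem[Tak21]{Tak23} K.~Takeuchi, \emph{On a Bernstein-Sato polynomial of a meromorphic function}, arXiv:2110.15780.

\bibitem[Wu20]{Wu22} L.~Wu, \emph{Bernstein-Sato ideals and hyperplane arrangements}, arXiv:2005.13502.

\end{thebibliography}

\end{document}
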